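\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Holomorphic Linking as a Period:\\ Short Proofs of the Frenkel--Todorov Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Todorov gave analytic, geometric and cohomological formulas for
the holomorphic linking of two curves in a Calabi--Yau threefold. We derive
such formulas from the observation that the linking is a period of any
$\db$-primitive of a Dirac current. Arakelov theory, Ricci-flat metrics and
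local cohomology are not needed. Three of the original formulas refer to
objects that do not exist on a compact threefold. We prove this and establish
the corrected formulas, among them a Gauss integral with the
Bochner--Martinelli kernel and a polynomial weight.
\end{abstract}

\tableofcontents

\section{Introduction}

The linking number of two knots can be found by integrating a Green kernel, by
intersecting one knot with a surface spanning the other, or by duality in
cohomology. Guided by Witten's holomorphic Chern--Simons theory \cite{W},
Frenkel and Todorov \cite{FT} carried these descriptions over to complex
geometry. Their main result is that the complex descriptions again give one and
the same number. Our purpose is to prove this in a short way.

Let $\Sigma_1,\Sigma_2$ be disjoint smooth curves with holomorphic 1-forms
$\theta_1,\theta_2$ in a compact Calabi--Yau threefold $(M,\eta)$. Their
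holomorphic linking is
\[
\#=\#\bigl((\Sigma_1,\theta_1),(\Sigma_2,\theta_2)\bigr)
=\int_{\Sigma_2}A\wedge\theta_2,
\]
where $\db A$ is the Dirac current of $(\Sigma_1,\theta_1)$. We write
$\alpha\boxtimes\beta=\pi_1^*\alpha\wedge\pi_2^*\beta$ on $M\times M$. The main
theorem consists of five equalities:
\begin{align}
\#&=\int_{\Sigma_1\times\Sigma_2}K\wedge(\theta_1\boxtimes\theta_2)
\tag{I}\label{I}\\
&=\sum_{x\in S\cap\Sigma_2}\frac{\omega(x)\wedge\theta_2(x)}{\eta(x)}
\tag{II}\label{II}\\
&=\frac{1}{4\pi^3 i}\int_{\Sigma_1\times\Sigma_2}
B\,\frac{\overline{\Phi(z-w)}}{|z-w|^6}\wedge(\theta_1\boxtimes\theta_2)
\tag{III}\label{III}\\
&=\bigl\langle\lambda(\Sigma_1,\theta_1)|_{\Sigma_2},\,
\mu(\Sigma_2,\theta_2)\bigr\rangle
\tag{IV}\label{IV}\\
&=\bigl\langle\lambda(\Delta,\eta)|_{\Sigma_1\times\Sigma_2},\,
\mu(\Sigma_1\times\Sigma_2,\theta_1\boxtimes\theta_2)\bigr\rangle .
\tag{V}\label{V}
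\end{align}
Here $K$ is a Green kernel of $\db$, and $\omega$ is a 2-form with residue
$\theta_1$ on a surface $S\supset\Sigma_1$. The fraction in \eqref{III} is the
Bochner--Martinelli kernel, and $B$ is a weight. Finally, $\mu$ and $\lambda$
are the Grothendieck and Serre classes, and $\Delta$ is the diagonal. These
equalities correspond to Theorems 13, 23, 19, 52 and 53 in the arXiv version of
\cite{FT}.

We prove \eqref{II} and \eqref{IV} as they are stated there, and we do not
need the curves to be complete intersections. The other three cannot be kept
word for word. In \cite{FT} they involve a logarithmic primitive of the class
of $\Delta$, coordinates with $\eta=dz_1\wedge dz_2\wedge dz_3$ on an affine
open set, and a Serre class of $\Delta$ on all of $M\times M$. By Proposition
\ref{no}, none of these exists. We therefore make two corrections.
\begin{itemize}
\item In \eqref{I} and \eqref{V} we remove from $M$ one point off the curves,
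just as one passes from $S^3$ to $\mathbb{R}^3$. The formulas are unchanged,
and they hold for every Green kernel and every Serre class.
\item In \eqref{III} the coordinates come from a finite projection
$M\to\PP^3$, and the polynomial $B$ separates its sheets. We also correct the
constant.
\end{itemize}
Neither correction restricts the threefold, the curves or the forms.

The proofs are short because we never look for a preferred inverse of $\db$.
Any primitive $A$ computes $\#$, so we choose a convenient one each time. A
primitive which is smooth away from $\Sigma_1$ gives \eqref{I}, and one
supported on $S$ gives \eqref{II}. Multiplication by a primitive is itself a
cocycle for the Serre class, which gives \eqref{IV} and \eqref{V}. Formula
\eqref{III} follows from \eqref{II} by the residue theorem on a Riemann
surface. This replaces the Gillet--Soul\'e currents, the logarithmic complex,
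the Bochner principle for Yau's metric and the local cohomology spectral
sequence used in \cite{FT}.

Several of the ideas have a history. Serre classes were applied to linking by
Atiyah \cite{At}. Formula \eqref{II} is credited in \cite{FT} to Khesin, and
the work closest to our proof of it is that of Khesin and Rosly
\cite{KR1,KR2}; see also \cite{T,KRT,KW}. Lemma \ref{CS} and the view of
$(S,\omega)$ as a chain bounding $(\Sigma_1,\theta_1)$ are taken from them.
They also use the residue theorem on the general fibre of a map, as we do in
Proposition \ref{cross}. The sum in that proposition is a Calabi--Yau analogue
of the axial gauge propagator of twistor theory \cite{MS}, and averaging it
imitates the classical relation between the Gauss integral and the crossings of
a link diagram. The weight $B$ is the usual Bezoutian of a trace form
(cf.\ \cite{SS}). Hefer forms play a similar part in the Koppelman formulas of
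\cite{HP,An}. The representation of $\Ext$ classes by currents annihilated by
an ideal is familiar from residue theory \cite{DS}.

The sections are arranged as follows.

In \textbf{Section 2} we fix conventions and define the linking as a period.

In \textbf{Section 3} we construct Green kernels and prove \eqref{I}.

In \textbf{Section 4} we prove \eqref{II}, allowing tangential intersections.

In \textbf{Section 5} we construct the weight and prove \eqref{III}.

In \textbf{Section 6} we describe Serre classes by currents and obtain
\eqref{IV} and \eqref{V}.

In \textbf{Section 7} we show that the corrections are necessary. The proof of
the main theorem does not depend on that section.

\section{Dirac Currents and Holomorphic Linking}

Throughout, $M$ is a connected smooth projective threefold with a nowhere
vanishing holomorphic 3-form $\eta$ and with $H^1(M,\cO)=0$. By Serre duality
$H^2(M,\cO)=0$ as well. Compact threefolds with holonomy $SU(3)$, the setting
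of \cite{FT}, have these properties. The curves $\Sigma_1,\Sigma_2$ are smooth,
compact, connected and disjoint.

\subsection{Periods and Residues}

Let $X$ be an open subset of $M$ or of $M\times M$, with the volume form
$\eta_X=\eta$ or $\eta_X=\eta\boxtimes\eta$. The smooth $(0,q)$-forms and the
$(0,q)$-currents $\cD^q$ both give fine resolutions of $\cO_X$
\cite[Chapter 3]{GH}. Hence we have Dolbeault's theorem in the following form.
\begin{itemize}
\item[(D)] The inclusion of forms into currents induces an isomorphism in
$\db$-cohomology, both with arbitrary and with compact supports.
\end{itemize}
Let $Z\subset X$ be a compact complex submanifold of dimension $k$ with a
holomorphic $k$-form $\vartheta$. Let $T$ be a $(0,k)$-current which is
$\db$-closed near $Z$. The \emph{period} $\int_ZT\wedge\vartheta$ is defined by
replacing $T$ with a smooth form cohomologous to it near $Z$. By (D) and
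Stokes' theorem the choice of this form is immaterial. If $T$ is smooth near
$Z$, the period is the ordinary integral.

Let $Y\subset X$ be a closed complex submanifold of dimension $k$ and
codimension $m$, with a holomorphic $k$-form $\theta$. The \emph{Dirac current}
$J(Y,\theta)$ is the $\db$-closed $(0,m)$-current defined on test $(0,k)$-forms
$\varphi$ by
\[
\int_X\varphi\wedge J(Y,\theta)\wedge\eta_X=\int_Y\varphi\wedge\theta .
\]
The same formula defines a current when $\theta$ has a simple pole along a
smooth hypersurface $D\subset Y$. If $\tau$ is a local equation of $D$, we put
\[
\res\Bigl(\frac1{2\pi i}\frac{d\tau}{\tau}\wedge\vartheta\Bigr)=\vartheta|_D .
\]
Thus \emph{a residue is an integral over a small circle, not divided by
$2\pi i$}. This is the normalization used in the proof of
\cite[Theorem 23]{FT}.

\begin{lemma}[Cauchy--Stokes formula]\label{CS}
For $X\subset M$ we have $\db J(Y,\theta)=J(D,\res\theta)$.
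\end{lemma}

\textbf{Proof:} Let $\varphi$ be a test $(0,k-1)$-form and $N_\varepsilon$ a
tube around $D$ in $Y$. Stokes' theorem on $Y-N_\varepsilon$ gives
\begin{align*}
\int_X\varphi\wedge\db J(Y,\theta)\wedge\eta
&=(-1)^k\int_Y\db\varphi\wedge\theta\\
&=(-1)^{k-1}\lim_{\varepsilon\to0}\int_{\partial N_\varepsilon}
\varphi\wedge\theta=\int_D\varphi\wedge\res\theta .\qquad\blacksquare
\end{align*}

\subsection{The Linking as a Period}

Put $J_j=J(\Sigma_j,\theta_j)$. Since $H^2(M,\cO)=0$, the current $J_1$ has a
\emph{primitive}, that is, a current $A$ with $\db A=J_1$. It is closed near
$\Sigma_2$.

\begin{definition}\label{def}
The holomorphic linking is the period $\#=\int_{\Sigma_2}A\wedge\theta_2$.
\end{definition}

Since $H^1(M,\cO)=0$, two primitives differ by an exact current, so \emph{every
primitive gives the same number}. For $A$ smooth off $\Sigma_1$ this number is
$\int_MA\wedge J_2\wedge\eta$, which is Definition 5 of \cite{FT}.

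\section{Green Kernels and the Symmetric Formula}

Fix a point $p\in M-(\Sigma_1\cup\Sigma_2)$. Put
$X^\circ=(M-p)\times(M-p)$ and $J_\Delta=J(\Delta,\eta)$.

\begin{definition}
A Green kernel is a $(0,2)$-current $K$ on $X^\circ$ with $\db K=J_\Delta$.
\end{definition}

\begin{theorem}\label{green}
Green kernels exist, and \eqref{I} holds for each of them.
\end{theorem}

\textbf{Proof:} The line $H^3(M,\cO)$ is spanned by the Dirac current $J(p,1)$.
By the K\"unneth formula, $J_\Delta$ is cohomologous on $M\times M$ to a linear
combination of $\pi_1^*J(p,1)$ and $\pi_2^*J(p,1)$. Both vanish on $X^\circ$,
so $K$ exists.

Choose disjoint neighborhoods $V_j\subset M-p$ of $\Sigma_j$. By (D),
\[
J_j=\beta_j+\db c_j,
\]
where $\beta_j$ is smooth and $\beta_j,c_j$ have compact support in $V_j$.
Write $\beta_1=\db\alpha$ with $\alpha$ smooth on $M$. Near $p$ the form
$\alpha$ is closed, so $\alpha=\db g$ there. Subtracting $\db(\chi g)$ for a
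cut-off function $\chi$, we may assume that $\alpha=0$ near $p$. Now
$\alpha+c_1$ is a primitive of $J_1$. On $V_2$ it equals $\alpha$ and is
closed. Therefore
\begin{equation}\label{smooth}
\#=\int_M\alpha\wedge J_2\wedge\eta=\int_M\alpha\wedge\beta_2\wedge\eta .
\end{equation}
The Dirac current of $(\Sigma_1\times\Sigma_2,\theta_1\boxtimes\theta_2)$ is
\[
J_1\boxtimes J_2=\beta_1\boxtimes\beta_2
+\db(c_1\boxtimes J_2+\beta_1\boxtimes c_2).
\]
All the terms have compact support in $V_1\times V_2$, where $K$ is closed.
So the period of $K$ can be computed by pairing $K$ with the test form
$\beta_1\boxtimes\beta_2=\db(\alpha\boxtimes\beta_2)$. As
$\alpha\boxtimes\beta_2$ has compact support in $X^\circ$, we get
\begin{align*}
\int_{\Sigma_1\times\Sigma_2}K\wedge(\theta_1\boxtimes\theta_2)
&=\int_{X^\circ}\db(\alpha\boxtimes\beta_2)\wedge K\wedge\eta_X\\
&=\int_{X^\circ}(\alpha\boxtimes\beta_2)\wedge J_\Delta\wedge\eta_X
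=\int_M\alpha\wedge\beta_2\wedge\eta .
\end{align*}
By \eqref{smooth} this is $\#$. $\blacksquare$

\section{The Geometric Formula}

\subsection{Surfaces Spanning a Curve}

We say that $(S,\omega)$ \emph{spans} $(\Sigma_1,\theta_1)$ if $S\subset M$ is
a smooth compact surface containing $\Sigma_1$, and $\omega$ is a section of
$\Omega^2_S(\Sigma_1)$ with $\res\omega=\theta_1$.

\begin{proposition}\label{span}
A general hypersurface section $S\supset\Sigma_1$ of large degree carries a
form $\omega$ such that $(S,\omega)$ spans $(\Sigma_1,\theta_1)$.
\end{proposition}

\textbf{Proof:} A general section of large degree through a smooth subvariety
of less than half the ambient dimension is smooth \cite{AK}. Serre vanishing
gives $H^1(M,\cO(S))=0$. Together with $H^2(M,\cO)=0$ and the sequence
$0\to\cO_M\to\cO_M(S)\to\Omega_S^2\to0$, it yields $H^1(S,\Omega^2_S)=0$. Hence
the residue map $\Omega^2_S(\Sigma_1)\to\Omega^1_{\Sigma_1}$, whose kernel is
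$\Omega^2_S$, is onto on global sections. $\blacksquare$

\subsection{The Linking as a Sum of Residues}

\begin{theorem}\label{geom}
Let $(S,\omega)$ span $(\Sigma_1,\theta_1)$ and let $S\cap\Sigma_2$ be finite.
Near each $x\in S\cap\Sigma_2$ choose a meromorphic function $h_x$ on $M$, with
at most a simple pole along $S$ and no other poles, such that
$\res(h_x\eta)=\omega$. Then
\[
\#=\sum_{x\in S\cap\Sigma_2}\res_x\bigl(h_x|_{\Sigma_2}\,\theta_2\bigr).
\]
If the intersection is transversal, this is \eqref{II}, where
$\omega(x)\wedge\theta_2(x)$ is a 3-form on $T_xS\oplus T_x\Sigma_2=T_xM$.
\end{theorem}

\textbf{Proof:} By Lemma \ref{CS}, $A=J(S,\omega)$ is a primitive of $J_1$. The
same lemma, applied to the 3-form $h_x\eta$, gives $A=\db h_x$ near $x$. Take
cut-off functions $\chi_x$ with small disjoint supports, equal to $1$ near $x$.
Then
\[
A-\db\sum_x\chi_xh_x=\Bigl(1-\sum_x\chi_x\Bigr)A-\sum_xh_x\,\db\chi_x
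\]
is another primitive. Near $\Sigma_2$ the first term on the right vanishes and
the second is smooth. Stokes' theorem on an annulus around each $x$ gives
\[
\#=-\sum_x\int_{\Sigma_2}h_x\,\db\chi_x\wedge\theta_2
=\sum_x\res_x(h_x\theta_2).
\]
Write $h_x\eta=\frac1{2\pi i}\frac{d\tau}\tau\wedge\widetilde\omega$, where
$\tau$ is an equation of $S$ and $\widetilde\omega$ extends $\omega$. At a
transversal point $\tau$ is a coordinate on $\Sigma_2$. If $\theta_2=g\,d\tau$,
the residue is the value at $x$ of
$g\,d\tau\wedge\widetilde\omega/\eta=\omega\wedge\theta_2/\eta$.
$\blacksquare$

\section{The Gauss Integral on a Compact Threefold}

\subsection{Projections and Weights}

Let $f:M\to\PP^3$ be a finite morphism, and let the divisor $H$ be the
pull-back of the plane at infinity $\PP^2$. We call $f$ \emph{admissible} if
\begin{itemize}
\item $f(\Sigma_1)\cap f(\Sigma_2)=\emptyset$;
\item $f(\Sigma_2)$ is not contained in the set of critical values of $f$;
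\item $H$ is smooth and transversal to both curves.
\end{itemize}
For any projective embedding of $M$, a general linear projection is admissible.
Indeed, its centre has codimension four, so it misses $M$ and the join of the
two curves. The other two conditions follow from Bertini's theorem.

On the affine set $U=M-H$ the map $f$ is given by functions $z=(z_1,z_2,z_3)$.
For $(x,y)\in U\times U$ we write $z=z(x)$, $w=z(y)$ and $u=z-w$. We put
$d^3u=du_1\wedge du_2\wedge du_3$ and
\[
\Phi=\Phi(u)=u_1\,du_2\wedge du_3-u_2\,du_1\wedge du_3+u_3\,du_1\wedge du_2 .
\]
Where $u\neq0$ we have the \emph{Gauss map} $\gamma=[u_1:u_2:u_3]$ to $\PP^2$.
In the coordinates $a=u_1/u_3$, $b=u_2/u_3$,
\begin{equation}\label{phi}
\Phi=u_3^3\,da\wedge db,\qquad d^3u=\frac{du_3}{u_3}\wedge\Phi .
\end{equation}

\begin{definition}
A weight is a regular function $B$ on $U\times U$ such that

\textbf{a.} $|B|\le\mathrm{const}\cdot(1+|z|+|w|)^4$;

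\textbf{b.} on a fibre of $f$ over a regular value, $B(x,y)=0$ for $x\ne y$,
and $B(x,x)=(d^3z/\eta)(x)$.
\end{definition}

For example, on a smooth quintic $\zeta^5=q(z_1,z_2,z_3)$ with
$\eta=d^3z/(5\zeta^4)$, the polynomial
$\sum_{k=0}^4\zeta(x)^k\zeta(y)^{4-k}$ is a weight. If $z$ were a coordinate
system with $\eta=d^3z$, as assumed in \cite{FT}, then $B=1$ would be a weight.

\begin{lemma}\label{weight}
Weights exist.
\end{lemma}

\textbf{Proof:} The sheaf $E=f_*\cO_M$ is locally free. The groups
$H^q(E(k))=H^q(M,\cO(kH))$ vanish for $q=1,2$ and all $k$: by Kodaira's theorem
if $k\ne0$, and by assumption if $k=0$. By Horrocks' criterion
\cite[Theorem I.2.3.1]{OSS}, a bundle on $\PP^3$ with this property is a sum of
line bundles $\cO(-d_j)$. This gives a basis $e_j\in H^0(M,\cO(d_jH))$ of $E$
over $\C^3$.

The trace identifies $f_*\Omega^3_M$ with
$\mathcal{H}om(E,\Omega^3_{\PP^3})$, by duality for finite morphisms
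\cite[Exercises III.6.10, III.7.2]{Ha}. Since $d^3z$ has a pole of order four
at infinity, the dual basis consists of forms $e_j^*\eta$ with
$e_j^*\in H^0(M,\cO((4-d_j)H))$. In particular $0\le d_j\le4$, and
\[
B(x,y)=\sum_je_j(x)\,e_j^*(y)
\]
satisfies \textbf{a}. Over a regular value, duality of the bases means that
\[
\sum_xe_j(x)\,e_k^*(x)\,\frac{\eta}{d^3z}(x)=\delta_{jk},
\]
where $x$ runs over the fibre. So the square matrices $(e_j(x))$ and
$((e_k^*\eta/d^3z)(x))$ are inverse to each other. Multiplying them in the
opposite order gives \textbf{b}. $\blacksquare$

\subsection{Counting Crossings}

The points of $\gamma^{-1}(v)$ in $\Sigma_1\times\Sigma_2$ are the crossings of
the curves $f(\Sigma_1)$ and $f(\Sigma_2)$ seen in the direction $v$.

\begin{proposition}\label{cross}
Let $f$ be admissible and let $B$ be a weight. On the part of
$\Sigma_1\times\Sigma_2$ in $U\times U$ where the restriction of $\Phi$ is not
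zero, put $G=B\,(\theta_1\boxtimes\theta_2)/\Phi$. Then for general
$v\in\PP^2$
\[
\sum_{\gamma(x,y)=v}G(x,y)=2\pi i\,\#.
\]
\end{proposition}

\textbf{Proof:} \emph{The surface.} Consider the curve
$\Gamma=\{(x,y)\in M\times\Sigma_2:f(x)=f(y)\}$. Outside a finite subset of
$\Gamma$, the point $f(y)$ is a regular value lying in $\C^3$, and there
$\Gamma$ is cut out transversally by $u=0$. Since $x\notin\Sigma_1$ on
$\Gamma$, the hypersurfaces of large degree through $\Sigma_1$ induce on
$\Gamma$ a linear system without base points. Take a general $(S,\omega)$ as in
Proposition \ref{span}. By Bertini's theorem $S\times\Sigma_2$ avoids the
finite subset and is transversal to $\Gamma$. Consequently:
\begin{itemize}
\item the zeros of $u$ on $W=(S\cap U)\times(\Sigma_2\cap U)$ are
nondegenerate and lie over regular values of $f$; in particular $S$ is
transversal to $\Sigma_2$;
\item $f(y)\notin f(S)$ for $y\in\Sigma_2\cap H$.
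\end{itemize}
Also $S$ is transversal to $H$: off $\Sigma_1$ by Bertini's theorem, and on
$\Sigma_1$ because $\Sigma_1$ is transversal to $H$.

\emph{The residues.} Let $C\subset W$ be the preimage under $u$ of the line
$v\subset\C^3$. For general $v$ it is a smooth curve transversal to
$\Sigma_1\times\Sigma_2$. Put $\Theta=B\,(\omega\boxtimes\theta_2)$. Where
$u\ne0$ the curve $C$ is a regular level set of $(a,b)$, so the equation
$\Theta=\rho\wedge\Phi$ defines a rational 1-form $\rho$ on $C$. By
\eqref{phi},
\begin{equation}\label{rho}
\rho=\frac{\Theta}{d^3u}\,\frac{du_3}{u_3}
\qquad\text{wherever }d^3u\ne0\text{ on }W.
\end{equation}
On $C$ the form $\rho$ can have poles only on $\Sigma_1\times\Sigma_2$ and at
the zeros of $u$. At a point of the first kind its residue is $G$, because
$\res\Theta=B\,(\theta_1\boxtimes\theta_2)$. At a zero $(x,y)$ of $u$ its
residue is $2\pi i\,\Theta/d^3u$. By \textbf{b} this vanishes if $x\neq y$. If
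$x=y$, then $d^3u=-d^3z$ on $T_xS\oplus T_x\Sigma_2=T_xM$, and the residue is
$-2\pi i\,\omega\wedge\theta_2/\eta$. The proposition will thus follow from the
residue theorem and Theorem \ref{geom} if $\rho$ is regular at the punctures of
$C$.

\emph{The punctures.} For general $v$ we have
$v\notin f((S\cup\Sigma_2)\cap H)$. Moreover, for each $y\in\Sigma_2\cap H$ the
line joining $v$ to $f(y)$ misses $f(\Sigma_1\cap H)$ and is transversal to the
map $f:S\cap H\to\PP^2$. Indeed, since $f(y)\notin f(S)$, all but finitely many
lines through $f(y)$ have these two properties.

A puncture lies over a point $(x,y)\in S\times\Sigma_2$ with $x$ or $y$ in $H$.
If only one of them were in $H$, its image would be $v$. So both are. Choose
coordinates $(s,r)$ on $S$ at $x$ and $t$ on $\Sigma_2$ at $y$ such that $s$
and $t$ are equations of $H$. Then
\[
u=\frac{P(s,r)}s-\frac{Q(t)}t,
\]
where $P,Q$ are holomorphic vectors whose values at the origin represent $f(x)$
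and $f(y)$. On $C$ we have $[tP-sQ]=v$, and the points $v,f(x),f(y)$ are
distinct. Hence they are collinear, and $t/s$ has a finite nonzero limit at the
puncture. By the choice of $v$, it follows that $x\notin\Sigma_1$ and that
$\det(P,\partial_rP,Q)\neq0$ at the origin. Differentiation gives
\[
d^3u=-s^{-3}t^{-2}\bigl(\det(P,\partial_rP,Q)+o(1)\bigr)\,ds\wedge dr\wedge dt.
\]
The form $\omega\boxtimes\theta_2$ is holomorphic at $(x,y)$, and
$B=O(|s|^{-4})$ on $C$ by \textbf{a}. So $\Theta/d^3u=O(|s|)$ vanishes at the
puncture. Since $du_3/u_3$ has at most a simple pole, \eqref{rho} shows that
$\rho$ is regular there. $\blacksquare$

\subsection{Averaging over Directions}

\begin{theorem}\label{gauss}
For every admissible $f$ and every weight $B$, the integral in \eqref{III}
converges absolutely and \eqref{III} holds.
\end{theorem}

\textbf{Proof:} The compact sets $f(\Sigma_1)$ and $f(\Sigma_2)$ are disjoint
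in $\PP^3$, so $|u|\ge\mathrm{const}\cdot(1+|z|+|w|)$ on
$\Sigma_1\times\Sigma_2$ with a positive constant. By \textbf{a},
\[
|B|\,|u|^{-5}\le\mathrm{const}\cdot(1+|z|)^{-1/2}(1+|w|)^{-1/2}.
\]
In a coordinate $s$ centred at a point of $\Sigma_1\cap H$, the function
$|z|^{-1/2}|dz/ds|=O(|s|^{-3/2})$ is integrable. The same holds on $\Sigma_2$,
which proves convergence.

By \eqref{phi}, $\overline\Phi\wedge\Phi/|u|^6=\gamma^*\nu$, where
\[
\nu=\frac{d\bar a\wedge d\bar b\wedge da\wedge db}{(1+|a|^2+|b|^2)^3},
\qquad\int_{\PP^2}\nu=2\pi^2 .
\]
The integrand of \eqref{III} vanishes where $\Phi$ restricts to zero on
$\Sigma_1\times\Sigma_2$. Elsewhere $\gamma$ is locally biholomorphic and the
integrand is $G\,\gamma^*\nu$. By change of variables and Proposition
\ref{cross}, the integral equals
\[
\int_{\PP^2}\Bigl(\sum_{\gamma(x,y)=v}G(x,y)\Bigr)\nu
=2\pi i\,\#\cdot2\pi^2=4\pi^3i\,\#.\qquad\blacksquare
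\]

\section{The Cohomological Formulas}

\subsection{Grothendieck and Serre Classes as Currents}

Let $X$ be $M$ or $M\times M$ and let $n=\dim X$. We work with analytic
sheaves. We trivialize $\Omega^n_X$ by $\eta_X$ and use the trace
$T\mapsto\int_XT\wedge\eta_X$ on $H^n(X,\cO)$. Let $Y\subset X$ be a closed
submanifold of codimension $m$ with a holomorphic top form $\theta$. By Serre
duality the Yoneda pairing
\[
H^{n-m}(Y,\cO_Y)\times\Ext^m_X(\cO_Y,\cO_X)\to\C
\]
is perfect. The \emph{Grothendieck class} $\mu(Y,\theta)$ is the element which
corresponds to the functional $\varphi\mapsto\int_Y\varphi\wedge\theta$.

On an open set $X'\subset X$, the sequence $0\to I_Y\to\cO\to\cO_Y\to0$ gives
an exact sequence
\begin{equation}\label{les}
H^{m-1}(X',\cO)\to\Ext^{m-1}_{X'}(I_Y,\cO)\overset{\delta}{\to}
\Ext^m_{X'}(\cO_Y,\cO)\to H^m(X',\cO).
\end{equation}
A \emph{Serre class} of $(Y,\theta)$ on $X'$ is an element $\lambda$ with
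$\delta\lambda=\mu(Y,\theta)|_{X'}$.

Let $Z\subset X'-Y$ be a compact submanifold of dimension $m-1$ with a
holomorphic top form $\vartheta$. Since $I_Y=\cO$ near $Z$, the class $\lambda$
restricts to $\lambda|_Z\in H^{m-1}(Z,\cO_Z)$, which can be paired with
$\mu(Z,\vartheta)$. In \cite{FT} the restriction is placed in
$\Ext_X^{m-1}(\cO_Z,\cO_Z)$, and its product with $\mu(Z,\vartheta)$ is then
evaluated on $1\in H^0(Z,\cO_Z)$. This is the same number, because the Yoneda
product is associative.

The resolution $\cD^\bullet$ of $\cO$ maps to an injective resolution. So a
homomorphism $\mathcal F\to\cD^q$ with $\db$-closed values defines a class in
$\Ext^q(\mathcal F,\cO)$, compatibly with restriction and with connecting maps.
The signs of connecting maps and products are fixed by these representatives.

\begin{lemma}\label{serre}
The Serre classes of $(Y,\theta)$ on $X'$ are exactly the classes $\lambda_T$
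of the homomorphisms
\[
I_Y\to\cD^{m-1},\qquad g\mapsto gT,
\]
where $T$ is a current on $X'$ with $\db T=J(Y,\theta)$. Moreover,
\[
\bigl\langle\lambda_T|_Z,\,\mu(Z,\vartheta)\bigr\rangle=\int_ZT\wedge\vartheta .
\]
\end{lemma}

\textbf{Proof:} Put $J=J(Y,\theta)$. For a $(0,q)$-form $\varphi$ the current
$\varphi\wedge J$ depends only on $\varphi|_Y$. Hence $g\mapsto gJ$ is a
homomorphism $\cO_Y\to\cD^m$, and $\varphi\mapsto\varphi\wedge J$ extends it to
a chain map on the Dolbeault resolution of $\cO_Y$. Its class therefore pairs
with $[\varphi]\in H^{n-m}(Y,\cO_Y)$ to give
$\int_X\varphi\wedge J\wedge\eta_X=\int_Y\varphi\wedge\theta$. So this class is
$\mu(Y,\theta)$.

Suppose that $\db T=J$. The homomorphism $g\mapsto gT$ on $\cO$ has
differential $g\mapsto gJ$, which vanishes on $I_Y$. Its restriction to $I_Y$
is thus a cocycle, and $\delta\lambda_T=\mu(Y,\theta)$ by the definition of a
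connecting map.

Conversely, let $\lambda$ be a Serre class. The last arrow of \eqref{les} sends
$\mu(Y,\theta)$ to $[J]$, so $J=\db T$ for some $T$. By \eqref{les} again,
$\lambda-\lambda_T$ comes from a closed current $T'$, and
$\lambda=\lambda_{T+T'}$.

Off $Y$ we may take $g=1$, so there $\lambda_T$ is the Dolbeault class of $T$.
The last formula is now the definition of $\mu(Z,\vartheta)$. $\blacksquare$

\subsection{The Linking as a Yoneda Pairing}

\begin{theorem}\label{yoneda}
The pair $(\Sigma_1,\theta_1)$ has a unique Serre class on $M$, and \eqref{IV}
holds. The pair $(\Delta,\eta)$ has Serre classes on $X^\circ$, and \eqref{V}
holds for each of them.
\end{theorem}

\textbf{Proof:} For $\Sigma_1\subset M$ both ends of \eqref{les} vanish, which
gives existence and uniqueness. Lemma \ref{serre} turns \eqref{IV} into
Definition \ref{def}. For $\Delta$ the currents $T$ of the lemma are the Green
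kernels, and it turns the second assertion into Theorem \ref{green}.
$\blacksquare$

\medskip
Theorems \ref{green}, \ref{geom}, \ref{gauss} and \ref{yoneda} together make up
the main theorem.

\section{Comparison with the Original Statements}

Let $\omega_\Delta$ be a smooth closed $(3,3)$-form Poincar\'e dual to
$\Delta$, and let $U\subset M$ be a nonempty affine open set. The kernel of
\cite[Theorem 13]{FT} is built from a Green current of $\Delta$ and a
logarithmic $\db$-primitive of $\omega_\Delta$ on $U\times U$. Only the
coefficients of $\pi_1^*\eta$ in these enter the formula. If the primitive of
the coefficient of $\omega_\Delta$ is taken on $X^\circ$ instead, the
construction gives a Green kernel in our sense, up to sign conventions.

In \cite[Theorem 19]{FT} the difference $z-w$ is integrated over the product of
the two curves, so the coordinates must be defined on all of $U$. Theorem 53 of
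\cite{FT} uses a Serre class on $M\times M$. The next proposition rules out all
three objects. In particular, Proposition 9 and Theorem 36 of \cite{FT} do not
hold as stated.

\begin{proposition}\label{no}
\textbf{i.} The pair $(\Delta,\eta)$ has no Serre class on $M\times M$.

\textbf{ii.} No smooth $(3,2)$-form $\psi$ on $U\times U$ with logarithmic
poles along the complement satisfies $\db\psi=\omega_\Delta$.

\textbf{iii.} No holomorphic functions on $U$ satisfy
$\eta=dz_1\wedge dz_2\wedge dz_3$.
\end{proposition}

\textbf{Proof: i.} The form $\pi_1^*\overline\eta$ is closed, and
\[
\int_{M\times M}\pi_1^*\overline\eta\wedge J_\Delta\wedge(\eta\boxtimes\eta)
=\int_M\overline\eta\wedge\eta\ne0 .
\]
So $J_\Delta$ is not exact, as is also noted in \cite[Remark 12]{FT}. Now apply
Lemma \ref{serre}.

\textbf{ii.} For a $(3,q)$-form $\xi$, let $\xi'\wedge\pi_1^*\eta$ be its
component of holomorphic degree three in the first factor. By the K\"unneth
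formula, $\omega_\Delta'$ is $\db$-cohomologous to
$k_1\pi_1^*\overline\eta+k_2\pi_2^*\overline\eta$ for some constants $k_1,k_2$.
Pairing $\omega_\Delta$ with $\overline\eta\boxtimes\eta$ shows that
$k_2\neq0$. Fix $x\in U$. Near $\{x\}\times M$ the boundary divisor is
$U\times(M-U)$. So every logarithmic term of $\psi$ contains a holomorphic
differential from the second factor and contributes nothing to $\psi'$. Thus
$\psi'$ is smooth on $\{x\}\times M$. The equation $\db\psi'=\omega'_\Delta$
then makes $\overline\eta$ a $\db$-exact form on $M$, contrary to
$\int_M\overline\eta\wedge\eta\ne0$.

\textbf{iii.} After blowing up outside $U$, we may assume that the complement
of $U$ is a normal crossing divisor. By Deligne's theorem
\cite[3.2.13--3.2.14]{De}, global holomorphic forms with at most logarithmic
poles along such a divisor inject into $H^*(U,\C)$. So $\eta$ is not exact on
$U$, whereas $dz_1\wedge dz_2\wedge dz_3=d(z_1\,dz_2\wedge dz_3)$ is.
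$\blacksquare$

\end{document}
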